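\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\st}[2]{\begin{equation}\label{#1}\parbox{0.86\linewidth}{#2}\end{equation}}
\newcommand{\PP}{{\cal P}}
\newcommand{\LL}{{\cal L}}
\newcommand{\QQ}{{\cal Q}}
\begin{document}

\begin{center}
{\large\bf FINDING PARTIALLY DISJOINT PATHS IN A DIRECTED\\[1mm]
PLANAR GRAPH IS FIXED-PARAMETER TRACTABLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
Given are a directed planar graph, $k$ pairs of vertices, and a set $F$ of conflicts between the pairs.
Each pair is to be joined by a directed path, and paths in conflict must be vertex-disjoint.
Schrijver solved this problem in time $n^{O(k^2)}$ and asked whether it is fixed-parameter tractable.

We show that it is solvable in time $f(k)n^{O(1)}$, for every $F$.
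Schrijver's algorithm also allows a list for each edge, saying which paths may use it.
We show that with such lists the problem is W[1]-hard.}

\section{Introduction}

We study the {\em partially disjoint paths problem} of Schrijver \cite{S15}:
\st{prob}{{\em given:} a directed graph $D=(V,E)$, pairs $(r_1,s_1),\ldots,(r_k,s_k)$ of vertices, and a graph $([k],F)$;\\
{\em find:} directed $r_i-s_i$ paths $P_i$ ($i\in[k]$) such that $P_i$ and $P_j$ have no vertex in common for any $\{i,j\}\in F$.}
Here $[k]:=\{1,\ldots,k\}$. We put $n:=|V|+|E|$.

If $([k],F)$ is complete, this is the ordinary disjoint paths problem, which in general directed graphs is NP-complete for $k=2$ (Fortune, Hopcroft, and Wyllie \cite{FHW}).
For planar $D$, Schrijver solved the complete case in time $n^{O(k)}$ \cite{S94} and the general case in time $n^{O(k^2)}$ \cite{S15}.
The latter paper asks whether $k$ can be removed from the exponent.
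We prove that it can: for planar $D$, problem \eqref{prob} is solvable in time $f(k)n^{O(1)}$, with $f$ fourfold exponential (Theorem \ref{main}).

The algorithm of \cite{S15} also works if each edge $e$ has a list $K_e\subseteq[k]$ of the paths allowed on it.
We show that this extension is W[1]-hard (Theorem \ref{hard}).
So there $k$ must stay in the exponent, unless FPT$=$W[1].

To our knowledge, the bound of \cite{S15} was the best known for general $F$.
For complete $F$, Cygan, Marx, Pilipczuk, and Pilipczuk \cite{CMPP} obtained time $2^{2^{O(k^2)}}n^{O(1)}$, and we do not improve their bound in that case.
For complete $F$, faster algorithms are known in undirected planar graphs \cite{LMPSZ,COO} and in acyclic planar graphs \cite{PSW}.
The edge-disjoint problem, on the other hand, is W[1]-hard in acyclic planar graphs (Chitnis \cite{Ch}).

By \cite{S15}, a solution of given homology type can be found in polynomial time.
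We show that only $f(k)$ types need to be tried. The steps are as follows.
\begin{itemize}
\item[(i)] A long solution of a quadratic equation in partially commuting symbols contains a shorter one (Section \ref{traces}).
\item[(ii)] Hence a wide and long band of paths can be thinned out, and an edge far from the terminals can be deleted (Section \ref{irrelevant}).
\item[(iii)] In an annulus, a group of paths connected by conflicts can be made to wind like any other group of the same pattern (Section \ref{annuli}).
\item[(iv)] After the deletions, the sphere can be cut into few disks and annuli. All large winding numbers are then given, up to a bounded error, by minimum cut computations (Section \ref{planar}).
\end{itemize}

This plan is modelled on \cite{CMPP}.
From that paper come the idea of measuring distance by alternations of direction, the combination of an irrelevant vertex rule with a decomposition into disks and rings, the rerouting in a ring, and the description of a path by few periodic blocks.
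Rerouting a band of disjoint paths goes back to Adler et al.\ \cite{AKKLST}.
Those arguments treat a solution as a family of noncrossing curves.
In problem \eqref{prob}, two paths may cross arbitrarily often and wind differently in one ring, and a piece of one path cannot be handed to another.
So the rerouting needs different proofs, and we use no result of \cite{AKKLST,CMPP}.
The main new ingredient is the use of (i) in (ii).

\section{Colours, curves, and graph groups}

\subsection{Conventions}

The elements of $[k]$ are {\em colours}, and $P_i$ has colour $i$.
Colours $i,j$ are {\em dependent} if $i=j$ or $\{i,j\}\in F$, and {\em independent} otherwise.
A tuple $\PP=(P_1,\ldots,P_k)$ as in \eqref{prob} is a {\em solution}.
Directed walks with the required disjointness can be shortened to a solution, which we do without mention.

By attaching pendant edges, we may assume that the {\em terminals} $r_1,s_1,\ldots,r_k,s_k$ are distinct and have degree 1, with an edge leaving each $r_i$ and an edge entering each $s_i$.
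We assume that $D$ is loopless and drawn on the sphere.
We also assume that it is weakly connected, as components can be handled separately.

A number is {\em bounded} if it is at most $2^{2^{2^{O(k)}}}$.
A list is {\em short} if its length is at most $2^b$, and a computation is {\em efficient} if it takes time $2^bn^{O(1)}$, for some bounded $b$.
All these bounds depend on $k$ only and can be read off from the proofs.

\subsection{Curves and layers}

A {\em curve} avoids the vertices of $D$ and meets the edges in finitely many transversal crossings.
Its ends lie in faces, except that it may end in a terminal.
An {\em arc} is a simple curve.
A crossing has sign $+1$ if it goes from the left of the edge to the right, and sign $-1$ otherwise.

A curve is {\em one-way} if all its crossings have the same sign.
It is {\em local} if the edges it crosses are distinct and have a common end.
So a path crosses a local curve at most twice.
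A curve is {\em basic} if it is one-way or local.

The {\em width} of a curve is the least number of basic curves of which it is a concatenation (0 if it has no crossings).
The {\em distance} of two sets is the least width of a curve meeting both.
Deleting a closed part of a curve does not increase its width.
So distances are attained by arcs, and they can be computed in polynomial time.

For a set $X_0$ of faces, define {\em layers} $X_0\subseteq X_1\subseteq\cdots$ as follows.
The layer $X_t$ consists of the faces reachable from $X_{t-1}$ by a local curve followed by a one-way curve of sign $(-1)^t$.
Then:
\st{layer}{Each face sharing a vertex with a face in $X_t$ belongs to $X_{t+1}$.
Each face in $X_t$ has distance at most $2t$ from $X_0$.}

We often cut the sphere along curves, or pass to a covering space.
Edges are then subdivided where they meet the boundary, and faces fall apart into {\em cells}.
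A cell is said to be in $X_t$ if its face is.
A {\em chord} is a subpath that meets the boundary precisely in its two ends.

The {\em frontier} of a set $S$ of cells consists of the edges with $S$ on exactly one side.
Call $S$ {\em positive} if it lies to the left of all these edges, and {\em negative} if it lies to their right.
Each of these properties is preserved by unions and intersections.
The layer $X_t$ is positive for odd $t$ and negative for even $t>0$.
The frontier of a positive or negative set has equal indegree and outdegree at each interior vertex. Hence:
\st{front}{If the frontier of a positive or negative set is finite and reaches the boundary in exactly two points, then it contains a directed path between these points.}

\subsection{The graph group}

Let $G$ be the group with generators $g_1,\ldots,g_k$, in which $g_i$ and $g_j$ commute if $i$ and $j$ are independent.
The $g_i^{\pm1}$ are {\em symbols}, and $|x|$ is the least length of a word for $x\in G$.

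For a solution $\PP$, let $\chi(e)$ be the product of the $g_i$ with $e$ on $P_i$.
For a curve $\delta$, let $\chi(\delta)$ be the product of the $\chi(e)^{\pm1}$ along its crossings, with their signs as exponents.
It depends only on the homotopy class of $\delta$ in the sphere minus the terminals.
A function $\varphi:E\to G$ is {\em homologous} to $\chi$ if there is a function $\lambda$ on the faces with $\varphi(e)=\lambda(\omega)^{-1}\chi(e)\lambda(\omega')$ for each edge $e$, where $\omega$ and $\omega'$ are the faces to its left and right.

We use two results from \cite{S15}. The first is in Section 4.1 of that paper.
\st{hom}{Given $\varphi:E\to G$, a solution with $\chi$ homologous to $\varphi$ can be found, if one exists, in time polynomial in $n$, $k$, and $\sum_e|\varphi(e)|$.}
For the second, let $H^+$ be the set of products $\prod_{i\in I}g_i$ with $I$ a set of pairwise independent colours.
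Let $H^-:=(H^+)^{-1}$, and let $H^\pm$ be the set of these products with arbitrary exponents $\pm1$.
A nonempty subset of $G$ is {\em convex} if it contains all geodesics between its elements, in the metric $|x^{-1}y|$.
By Sections 2.3, 2.4, and 4.1 of \cite{S15}:
\st{helly}{If $L$ is convex, then so are $LH^+$, $LH^-$, and $LH^\pm$.
Finitely many pairwise intersecting convex sets have a common element.}

\section{Quadratic equations in traces}\label{traces}

A {\em trace} is a word in the symbols, up to transposing neighbours of independent colours.
No cancellation is allowed.
Its {\em inverse} arises by reversing it and inverting each symbol, and a {\em subtrace} arises by deleting symbols.
Two traces are {\em independent} if each colour in one is independent of each colour in the other.

Traces form a cancellative monoid, in which Levi's lemma holds (see Diekert \cite{Di}):
\st{levi}{If $ax=by$, then $x=x'u$, $y=y'u$, $a=zy'$, and $b=zx'$ for some $u,z$ and some independent $x',y'$.}

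Let $\Phi$ and $\Psi$ be words in variables $x_1,\ldots,x_m$ and their inverses.
Call the equation $\Phi=\Psi$ {\em quadratic} if each $x_i$ and each $x_i^{-1}$ occurs exactly once in $\Phi\Psi^{-1}$.
The next proof adapts the Nielsen transformations that are commonly used for quadratic word equations (cf.\ \cite{DR}).

\begin{proposition}\label{quad}
Let nonempty traces $a_1,\ldots,a_m$ solve a quadratic equation, and put $M:=m3^k$.
If their total length exceeds $2^{(M+1)(2M+1)!}$, then the equation is also solved by nonempty subtraces $b_i$ of $a_i$ of smaller total length.
\end{proposition}

\begin{proof}
We transform the equation and its solution step by step, until no variable is left.
We use the same notation for a letter (a variable or its inverse) and its value.

Write $\Phi=\Phi_1x$ and $\Psi=\Psi_1y\Psi_2$, where $y$ is the last letter of $\Psi$ that is not independent of $x$.
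As the equation is quadratic, $y$ is not the letter $x^{-1}$.

Suppose first that $y$ is the letter $x$.
Then we pass to the equation $\Phi_1=\Psi_1\Psi_2$.
In this case the value of $x$ can be replaced by any of its subtraces.

Suppose next that $y$ is another letter.
Since $x$ is independent of $\Psi_2$, \eqref{levi} shows that $x$ is a suffix of $\Psi_1y$.
Applying \eqref{levi} again gives $x=x'u$ and $y=y'u$ with $x',y'$ independent.
Here $u$ is nonempty, since $x$ and $y$ are not independent.
Substitute these products for $x$ and $y$, move $u$ past $\Psi_2$, cancel it, and discard variables with empty value.
The new equation is again quadratic.

In both cases, a solution of the new equation by nonempty subtraces of smaller total length gives such a solution of the old one, by substituting back.
Indeed, the commutation used remains valid for subtraces.
So we may assume that no such solution exists at any stage.
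In particular, $|x|=1$ whenever the first case occurs.

Call a step {\em regular} if it is of the second kind and exactly one of $x',y'$ is empty.
If $y'$ is empty, rename $x'$ as $x$ and $u$ as $y$, and symmetrically if $x'$ is empty.
Then the variables stay the same, each value is replaced by a subtrace, and the total length drops.
By our assumption, no equation occurs twice during a sequence of regular steps.

Give a variable weight $3^c$, where $c$ is the number of colours in its value.
Regular steps do not increase the total weight.
We claim that all other steps decrease it.
This is clear unless $x'$ and $y'$ are both nonempty.
If $x'$ has all colours of $x$, then $y'$ and $u$ have no colour in common, so each has at most a third of the weight of $y$.
The case where $y'$ has all colours of $y$ is symmetric.
Otherwise, $x'$ and $y'$ each have at most a third of the larger of the weights of $x$ and $y$, and $u$ has at most the smaller.
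This proves the claim.

So there are never more than $M$ variables, and at most $M$ steps are not regular.
There are at most $(2M+1)!$ quadratic equations in a given set of at most $M$ variables.
Hence there are at most $(M+1)(2M+1)!$ steps.
Each step decreases the total length by 1, or by $|u|$, where $u$ is one of the new values.
So the initial total length is at most $2^{(M+1)(2M+1)!}$.
\end{proof}

\section{Irrelevant edges}\label{irrelevant}

\subsection{Pockets}

Consider a solution, and a disk or annulus $\Omega$ obtained by cutting the sphere along curves.
Let $\QQ$ be a set of chords of the solution, each cutting off from $\Omega$ a closed disk, its {\em pocket}.
Assume that a path can meet the pocket of a chord of dependent colour only in chords from $\QQ$ whose pockets lie inside that pocket.

\begin{proposition}\label{pocket}
Let $X_0$ contain all cells of pockets that lie along the boundary of $\Omega$.
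Suppose that all but at most $m$ pockets consist of cells in $X_0$.
Then the chords in $\QQ$ can be replaced by chords with the same ends, each of whose edges is incident with a face in $X_{2m}$, so that we again have a solution.
\end{proposition}

\begin{proof}
Number the exceptional pockets $\Pi_1,\Pi_2,\ldots$ so that smaller ones come first.
Each $\Pi_j$ is positive or negative.
Choose $\theta_j\in\{2j-1,2j\}$ so that $X_{\theta_j}$ has the same sign.
By \eqref{front}, the frontier of $\Pi_j\cap X_{\theta_j}$ contains a chord with the same ends as the old one, and we take this chord.

Two pockets of dependent colours are disjoint or nested.
Suppose one lies inside $\Pi_j$, and let $v$ be a vertex of its (new) chord.
Then $v$ is incident with a face in $X_\theta$ for some $\theta<\theta_j$.
By \eqref{layer}, all cells at $v$ are in $\Pi_j\cap X_{\theta_j}$.
So $v$ is not on the new chord of $\Pi_j$.
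\end{proof}

\subsection{Bands}

Let $\delta$ be an arc with both ends in faces.
Cutting the sphere along $\delta$ gives a disk $\Delta$, and the chords of a solution in $\Delta$ are called {\em $\delta$-chords}.
A $\delta$-chord is {\em trivial} if it cuts off a disk containing no terminal and no end of $\delta$.
Such a chord has both ends on the same side of $\delta$.
So if $\delta$ is one-way, no $\delta$-chord is trivial.

\begin{proposition}\label{band}
There is a bounded number $\nu$ with the following property.
Let $\PP$ be a solution with at most $m$ trivial $\delta$-chords.
Let $X_0$ be the set of faces meeting $\delta$, let $t:=2m+2\nu+4$, and let $\kappa$ be an arc meeting no face in $X_t$.
Suppose that more than $\nu$ nontrivial $\delta$-chords cross $\kappa$ an odd number of times.
Then there is a solution $\PP'$ such that:
\begin{itemize}
\item[\rm(i)] each edge of each $P'_i$ is on $P_i$ or is incident with a face in $X_t$;
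\item[\rm(ii)] for some $i$, some edge of $P_i$ that crosses $\kappa$ is not on $P'_i$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N$ be one more than the bound of Proposition \ref{quad} for $(2k+2)^2$ variables, and let $\nu:=2^{2k+5}N$.
By Proposition \ref{pocket}, we may assume that all edges of trivial chords are incident with faces in $X_{2m}$.

\medskip\noindent{\em Strips.}
A chord that crosses $\kappa$ an odd number of times separates the ends of $\kappa$ in $\Delta$.
Call its ends {\em front} and {\em rear}, so that the initial point of $\kappa$ is on the left when going from front to rear.
Classify the nontrivial ones by the side of $\delta$ containing the front end, and by which terminals and which ends of $\delta$ and $\kappa$ lie to the left.
Some class has at least $N$ members.
Let $L_1,\ldots,L_N$ be its first $N$ members, in the order of their front ends along $\delta$ from left to right (ties are broken arbitrarily).
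Let $\Lambda_x$ be the part of $\Delta$ to the left of $L_x$.

If $x\neq y$ and $L_x,L_y$ have dependent colours, they bound a {\em strip} $\Sigma(x,y)$.
It contains no terminal and no end of $\delta$ or $\kappa$.
Therefore:
\st{strip}{A path whose colour is dependent on the colours of both $L_x$ and $L_y$ meets $\Sigma(x,y)$ only in trivial chords and in chords $L_z$ with $z$ between $x$ and $y$ (inclusive).}
Label each point of a strip, not on $\kappa$, by the parity of the number of crossings with $\kappa$ of a curve in the strip from the front to that point.
The labels are well defined, and they do not change when we pass to a larger strip.
For $\theta<t$, let $Y_\theta$ be the set of cells of the strip that are in $X_\theta$ and have label 0.
It contains all cells along the front and none along the rear.
Cells of the strip that are in $X_t$ and share a vertex have the same label.

\medskip\noindent{\em Splices.}
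Let $x\ne y$, let $L_x$ and $L_y$ have the same colour and the same direction, and let $2m+2\leq\theta<t$.
Taking $Y_\theta$ in $\Sigma(x,y)$, put
\[
S:=\Lambda_x\cup(\Sigma(x,y)\setminus Y_\theta)\ \text{ if }x<y,
\qquad
S:=\Lambda_y\cup Y_\theta\ \text{ if }y<x.
\]
For one of the two parities of $\theta$, the set $S$ is positive or negative.
Then \eqref{front} gives a directed path in the strip between the front end of $L_x$ and the rear end of $L_y$, directed like $L_x$.
We call it a {\em splice} from $x$ to $y$ at level $\theta$.
By construction:
\st{splice}{Each vertex or edge of the splice that is not on $L_y$ is incident with a cell in $Y_\theta$.
Each vertex of the splice that is not on $L_x$ is incident with a cell of the strip outside $Y_\theta$.}
The vertices of the splice lie on $L_x$, on $L_y$, or on the frontier of $X_\theta$.
So by \eqref{layer} it meets no trivial chord of dependent colour.

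\medskip\noindent{\em Case 1: there are $x<y$ such that $L_x$ and $L_y$ have the same colour $c$, and no $L_z$ with $x<z<y$ has a colour dependent on $c$.}
Let $L$ be the one of $L_x,L_y$ that comes first on $P_c$, and let $L'$ be the other.
By the symmetry of front and rear, we may assume that $L$ starts at its front end.

If $L'$ also starts at its front end, take a splice from $L$ to $L'$.
Otherwise, apply \eqref{front} to $Y_\theta$, for $\theta\in\{2m+2,2m+3\}$ of the appropriate parity.
In both cases we obtain a directed path in $\Sigma(x,y)$ from the start of $L$ to the end of $L'$.
It avoids the trivial chords of dependent colour, and so by \eqref{strip} it avoids all paths in conflict with $P_c$.
Use it as a shortcut for $P_c$.
The edges of $L$ that cross $\kappa$ are no longer used, so (i) and (ii) hold.

\medskip\noindent{\em Case 2: Case 1 does not apply.}
For each $x\in[N]$, cut the path containing $L_x$ at the front end of $L_x$.
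This creates two {\em half-ends}: $x^+$ on the side of $L_x$, and $x^-$ on the other side.
Place them on a circle in the order $1^+,\ldots,N^+,N^-,\ldots,1^-$.
The paths fall apart into {\em pieces}.
A piece joins a {\em pair} of half-ends, or joins a terminal to a {\em single} half-end, or is a whole path.

Pairs of dependent colours $c,d$ do not cross on the circle.
Indeed, by \eqref{strip} there is an arc that crosses each $L_x$ of colour $c$ or $d$ once, just behind its front end and in the order of the indices, and that meets $P_c\cup P_d$ nowhere else.
Cutting the sphere along this arc gives a disk in which the pieces in question are disjoint.

Mark the singles and the two gaps $N^+N^-$ and $1^-1^+$.
Then each pair has a mark on either side.
If not, choose a pair that encloses a minimal interval without marks.
As Case 1 does not apply, this interval contains a half-end of dependent colour.
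Its pair encloses a smaller interval, a contradiction.

The marks divide the circle into at most $2k+2$ intervals.
The pairs joining two given intervals form a {\em bundle}.
Give a half-end of colour $c$ the symbol $g_c$ if its piece starts there, and $g_c^{-1}$ if its piece ends there.
Then the circle spells $ww^{-1}$, where $w$ is spelled by $1^+,\ldots,N^+$.
Since pairs of dependent colours do not cross, each interval can be sorted by bundles, transposing independent symbols only.
For the same reason, the two ends of a bundle spell inverse traces.

Introduce a variable for each nonempty bundle, and one for the two singles of each colour that occurs.
Then the two halves of the circle give a quadratic equation, with a solution of total length $N$.
Apply Proposition \ref{quad}, and {\em keep} the pairs corresponding to the subtraces $b_i$.
Keep also all pieces containing a terminal; this agrees with the $b_i$, as these are nonempty.

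The equation now says that the kept half-ends on the two halves of the circle spell inverse traces.
So there is a bijection
\[
\sigma:\{x\mid x^-\text{ is kept}\}\to\{y\mid y^+\text{ is kept}\}
\]
such that $L_x$ and $L_{\sigma x}$ have the same colour and direction, and such that $\sigma$ preserves the order of indices of dependent colours.
Moreover, some half-end $y_0^+$ is not kept.

Discard the pieces that are not kept.
For each $x$ with $\sigma x\neq x$, replace $L_{\sigma x}$ by a splice from $x$ to $\sigma x$ at level $\theta(x)$.
Here $\theta(x)$ has the appropriate parity, and
\[
\theta(x)-(2m+2)\in
\begin{cases}
\{2(N-x),\,2(N-x)+1\}&\text{if }\sigma x>x,\\
\{2x,\,2x+1\}&\text{if }\sigma x<x.
\end{cases}
\]
Now each kept half-end is joined to exactly one other, consistently with colours and directions.
So for each $i$ we obtain a directed walk from $r_i$ to $s_i$.

By \eqref{strip}, a conflict can only arise between the splices of two indices $x<y$ of dependent colours whose strips overlap.
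As $\sigma x<\sigma y$, this means $x<y<\sigma x<\sigma y$ or $\sigma x<\sigma y<x<y$.

In the first case, a common vertex lies between $L_y$ and $L_{\sigma x}$.
So it is on neither $L_x$ nor $L_{\sigma y}$.
By \eqref{splice}, it is incident with a cell in $Y_{\theta(y)}$ and with a cell outside $Y_{\theta(x)}$.
This contradicts \eqref{layer}, since $\theta(y)<\theta(x)$.
In the second case, a common vertex is on neither $L_{\sigma x}$ nor $L_y$.
So it is incident with a cell in $Y_{\theta(x)}$ and with a cell outside $Y_{\theta(y)}$, while $\theta(x)<\theta(y)$.
This is again a contradiction.

So we have a solution.
By \eqref{splice}, it satisfies (i), and it satisfies (ii) for any edge of $L_{y_0}$ that crosses $\kappa$.
\end{proof}

\subsection{Deleting an edge}

Define the bounded numbers
\[
\ell:=2k\nu+k,\qquad \rho:=2\ell,\qquad h:=\rho+1+2\bigl(2(\rho+1)\ell+2\nu+4\bigr).
\]
Call an edge $e$ {\em remote} if there is a tree $T$, made of arcs and having the terminals as leaves, at distance more than $h$ from the faces incident with $e$.
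This can be tested in polynomial time.

\begin{proposition}\label{remote}
If there is a solution and $e$ is remote, then there is a solution not using $e$.
\end{proposition}

\begin{proof}
Choose a solution minimizing the sum over $i$ of the number of edges of $P_i$ crossed by $T$.
Let $\omega_0,\omega_1$ be the faces at $e$.
We first show:
\st{fewlines}{$|\chi(\delta)|\leq\ell$ for each arc $\delta$ of width at most $\rho+1$ starting in $\omega_0$.}

Let $\delta'$ be a subarc of $\delta$ with at most $(\rho+1)\ell$ trivial $\delta'$-chords.
Apply Proposition \ref{band} to the arcs in $T$ from $r_1$ to the other terminals.
By minimality, at most $2k\nu$ of the $\delta'$-chords separate two terminals.

Lift $\delta'$ to the universal cover of the sphere minus the terminals.
The ends of a chord that separates no terminals lie on the same lift of its path.
Hence at most $\ell$ lifts of paths meet the lift of $\delta'$.
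Each such lift separates the plane.
So in the word read along $\delta'$, the symbols coming from one lift alternate in sign.
Moreover, between any two of them there is an even number of symbols from each other lift of dependent colour.

If some lift contributes two symbols, choose two such symbols as close together as possible.
No symbol of dependent colour lies between them, so they cancel.
After this cancellation the two properties still hold.
Repeating this gives $|\chi(\delta')|\leq\ell$.

This applies to each one-way subarc $\delta'$, which is therefore crossed at most $\ell$ times.
A local subarc is crossed at most $2k\leq\ell$ times.
So $\delta$ is crossed at most $(\rho+1)\ell$ times, and we can take $\delta'=\delta$.
This proves \eqref{fewlines}.

\medskip
Let $U$ be the set of faces at distance at most $\rho$ from $\omega_0\cup\omega_1$.
For $\omega\in U$, let $\lambda(\omega):=\chi(\delta)$ for any curve $\delta$ from $\omega_0$ to $\omega$ that avoids $T$.
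By \eqref{fewlines}, $|\lambda(\omega)|\leq\ell$.

A {\em step} from $\omega\in U$ to $\omega'\in U$ either crosses an edge or passes a common vertex.
Assign to it the set $H^+$ or $H^-$ in the first case, according to the sign, and the set $H^\pm$ in the second.
For a sequence $Q$ of steps, let $H(Q)$ be the product of these sets.
The function $\lambda'=\lambda$ satisfies:
\st{cons}{$\lambda'(\omega')\in\lambda'(\omega)H(Q)$ for each sequence $Q$ of steps from $\omega$ to $\omega'$.}

Now define $\lambda':=\lambda$ on the faces at distance exactly $\rho$ from $\omega_0\cup\omega_1$, and $\lambda'(\omega_0):=\lambda'(\omega_1):=1$.
We claim that \eqref{cons} holds wherever $\lambda'$ is defined.
We only need to consider a sequence $Q$ between faces of the two different kinds, and this has width at least $2\ell$.
To spell a given symbol, we skip steps until we meet a vertex step or an edge step of the right sign.
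This uses up at most two basic curves.
So $H(Q)$ contains all elements of length at most $\ell$, which proves the claim.

We extend $\lambda'$ to $U$, one face $\omega'$ at a time, maintaining \eqref{cons}.
Consider the sets $\lambda'(\omega)H(Q)$, where $\lambda'(\omega)$ is defined and $Q$ runs from $\omega$ to $\omega'$.
They are finite, and by \eqref{helly} convex.
By \eqref{cons} they intersect pairwise.
So they have a common element, which we take as $\lambda'(\omega')$.

For an edge with faces $\omega,\omega'\in U$ to its left and right, replace its $\chi$-value by $\lambda'(\omega)^{-1}\lambda'(\omega')\in H^+$.
Then $e$ gets value 1.
Let $E_i$ be the set of edges whose value now contains $g_i$.
Nothing has changed at a vertex unless it is incident with a face at distance less than $\rho$.
Such a vertex $v$ is not a terminal, and all its faces are in $U$.

Counting exponents of $g_i$ around $v$ shows that $E_i$ has equal indegree and outdegree at $v$.
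For $\{i,j\}\in F$, map $G$ to the free group on $g_i,g_j$ by deleting the other generators.
By \eqref{cons}, the images of the $\lambda'$-values around $v$ have pairwise distance at most 1.
As the Cayley graph of the free group is a tree, there are at most two distinct images.
So $E_i$ and $E_j$ do not both meet $v$.
Hence the sets $E_i$ contain a solution avoiding $e$.
\end{proof}

\section{Annuli}\label{annuli}

\subsection{Linkages}

Let a finite directed graph be drawn in a closed annulus $A$, meeting the boundary only in vertices of degree 1.
A {\em traverse} is a directed path joining the two boundary components.
We view the universal cover of $A$ as a horizontal strip, with deck transformation $\tau$ shifting to the right.
For disjoint lifted traverses, $L\prec L'$ means that $L$ lies to the left of $L'$.

Let $\pi=\alpha_1\cdots\alpha_p$ be a word of symbols, and extend it periodically.
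A {\em $\pi$-linkage} is a sequence $(L_j)_{j\in\mathbb Z}$ of lifted traverses such that:
\st{link}{$L_{j+p}=\tau L_j$; $L_j$ runs upward or downward according to the exponent of $\alpha_j$; and $L_j\prec L_{j'}$ if $j<j'$ and $\alpha_j,\alpha_{j'}$ have dependent colours.}
We identify it with the $p$ coloured traverses of $A$ to which it projects.
Any family of coloured traverses in which those of dependent colours are disjoint is a $\pi$-linkage for some $\pi$: number the lifts by their lower ends.

Call $\pi$ {\em connected} if its colours induce a connected subgraph of $([k],F)$.
If $j,j'\in[p]$ have dependent colours, then $\tau^{-1}L_j\prec L_{j'}\prec\tau L_j$.
Hence:
\st{close}{If $\pi$ is connected, then $\tau^{-k}L_j\prec L_{j'}\prec\tau^kL_j$ for all $j,j'\in[p]$.}

Fix an arc across $A$.
Its lifts cut the strip into {\em sectors}, which we number by the integers.
The {\em twist} of a traverse is the number of the sector of its upper end minus that of its lower end.
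Disjoint traverses have twists differing by at most 1.
The twist of a linkage is the twist of $L_1$.

If $W\subseteq A$ is an annulus going around $A$, then each $\pi$-linkage in $A$ has a {\em restriction} to $W$.
Read each $L_j$ from below, stop it when it first reaches the upper boundary of $W$, and then start it at its last visit to the lower boundary of $W$.
Each of these two operations preserves $\prec$, so the restriction is a $\pi$-linkage.

Let $\Lambda_j$ be the set of cells to the left of $L_j$.
These sets satisfy:
\st{sets}{(a) $\Lambda_{j+p}=\tau\Lambda_j$, and $\Lambda_j$ is positive or negative according to the exponent of $\alpha_j$.\\
(b) $\Lambda_j$ contains all cells far to the left and none far to the right, and it meets each boundary line in a half-line.\\
(c) If $j<j'\leq j+p$ have dependent colours, then each cell sharing a vertex with a cell in $\Lambda_j$ is in $\Lambda_{j'}$.}
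Conversely, by \eqref{front}, the frontiers of any sets satisfying \eqref{sets} contain a $\pi$-linkage.

\begin{proposition}\label{mincut}
Given a connected $\pi$ and nonnegative costs on the edges, one can find a $\pi$-linkage of minimum total cost, or decide that none exists, in time polynomial in $p$, $k$, and the size of the input.
\end{proposition}

\begin{proof}
We may assume that $L_1$ has its lower end in sector 0.
By \eqref{close}, $L_1,\ldots,L_p$ then lie in polynomially many sectors.
Take a $0,1$ variable for the membership in $\Lambda_j$ of each cell meeting these sectors, for each $j\in[p]$.
The conditions \eqref{sets} fix some variables and impose implications between others.
By (a), an edge is in the frontier of $\Lambda_j$ precisely when a certain difference of two variables equals 1, and otherwise this difference is 0.
So the cost of the frontiers is a linear function.
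Minimizing a linear function subject to implications is a minimum cut problem (Picard \cite{Pi}).
\end{proof}

For complete $F$, a rerouting result of the following kind is given in \cite{CMPP}.

\begin{proposition}\label{mix}
Let $(L_j)$ and $(L'_j)$ be $\pi$-linkages.
Suppose that, for each $j$, the lower end of $L'_j$ is to the right of that of $\tau L_j$, and the upper end of $L'_j$ is to the left of that of $L_j$.
Then there is a $\pi$-linkage $(L''_j)$ such that $L''_j$ has the lower end of $\tau L_j$ and the upper end of $L_j$, lies between $L_j$ and $\tau L_j$, and uses only edges of $L_j$, $\tau L_j$, and $L'_j$.
\end{proposition}

\begin{proof}
The sets $\Lambda_j\cup(\tau\Lambda_j\cap\Lambda'_j)$ satisfy \eqref{sets}.
They agree with $\tau\Lambda_j$ on the lower boundary and with $\Lambda_j$ on the upper boundary.
\end{proof}

So in $A$ the new linkage has the same ends as the old one, and its twist is smaller by 1.
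By symmetry there is also a version that increases the twist.

\subsection{Spirals}

Let $B$ be a one-way arc and $P$ a directed path.
A {\em turn} of $P$ at $B$ is a subpath between two consecutive crossings with $B$.
Together with a part of $B$ it forms a simple closed curve.
Since $B$ can be crossed in one direction only, the Jordan curve theorem gives:
\st{turn}{The closed curve of a turn separates the part of $P$ before the turn from the part after it.
The closed curves of the successive turns at $B$ are nested.
A turn at $B$ crosses any one-way arc that avoids the interior of $B$ at most once.}
In particular, if $B$ is contained in an annulus, a chord with both ends on the same boundary component has no turn at $B$.

A {\em system} is a family of coloured directed paths in which those of dependent colours are disjoint.
Let $\Gamma$ be a graph drawn on the sphere whose edges are basic arcs.
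From now on we call an edge of $\Gamma$ local only if it is not one-way.
The {\em cost} of a system is the number of its crossings with one-way edges of $\Gamma$.

Let $Z$ consist of the vertices of $\Gamma$ and the ends of the paths.
A {\em spiral} of {\em length} $r$ is a sequence of $r$ consecutive turns of one path at a one-way edge $B$ of $\Gamma$, that cross no local edge and whose closed curves all partition $Z$ in the same way.
By \eqref{turn}:
\st{fewsp}{At each $B$, a path has at most $|Z|+2|E(\Gamma)|+1$ maximal spirals, and at most $2|E(\Gamma)|$ turns that are in no spiral.}

Let $r\geq k+5$.
The {\em annulus} $W$ of the spiral is the region between its first and last closed curve.
We move the boundary of $W$ slightly inward, so that it is transversal to $D$ and each of its components crosses $B$ once.
Then $W$ contains no point of $Z$, and we measure twists in $W$ with respect to $B$.
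As $B$ is one-way, the absolute value of the twist of a traverse equals its number of crossings with $B$.

The spiral contains a traverse of $W$.
Let $\LL$ consist of this traverse and all traverses of $W$ in the system that are connected to it through dependent colours.
We call $\LL$ the {\em linkage of the spiral}.
The twists in $\LL$ all have the same sign, and their absolute values are at least $r-k-3$ and at most $r+k+1$.
So each member of $\LL$ contains a turn whose closed curve goes around $W$.
By \eqref{turn}, no path of the system contains two members of $\LL$.

\begin{proposition}\label{spiral}
Let a system have minimum cost among all systems with the same ends and colours.
Consider a spiral of length $r\geq k+5$ whose linkage is a $\pi$-linkage.
If its annulus $W$ contains a $\pi$-linkage of twist $t$, then $r\leq|t|+O(k)$.
\end{proposition}

\begin{proof}
Let $(L_j)$ be the linkage of the spiral and $(L'_j)$ the other one.
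By symmetry, assume that $(L_j)$ has positive twist.
By \eqref{close}, we may assume that $L_1,\ldots,L_p$ have their lower ends within $O(k)$ of sector 0 and their upper ends within $O(k)$ of sector $r$.
Since $B$ is one-way, $L'_1,\ldots,L'_p$ together meet only $|t|+O(k)$ consecutive sectors.

Suppose that $r-|t|$ exceeds a sufficiently large multiple of $k$.
Shift $(L'_j)$ so that these sectors lie halfway between 0 and $r$.
Then Proposition \ref{mix} applies and gives $(L''_j)$.

Let $Q$ be a lifted chord of the system in $W$, not in the linkage, whose colour is dependent on that of $L_j$, where $j\in[p]$.
Then $Q$ is not a traverse, so it has no turn and meets at most two sectors.
If $Q$ lies between $L_j$ and $\tau L_j$, then its ends lie between theirs.
So $Q$ stays within $O(k)$ of sector 0 or sector $r$, and it misses $L'_j$.
In any case $Q$ misses $L''_j$.
Hence replacing $(L_j)$ by $(L''_j)$ gives a system with the same ends.

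In the homology of $W$, each replacement subtracts the closed curve $C$ of a turn, oriented along the spiral.
No edge of $\Gamma$ has an end in $W$, and the crossings of a directed path with a one-way edge all have the same sign.
So the number of crossings with each one-way edge drops by its intersection number with $C$.
This number is 1 for $B$ and nonnegative for the other one-way edges.
So the cost decreases, a contradiction.
\end{proof}

\section{Finding partially disjoint paths}\label{planar}

By Proposition \ref{remote} we can delete remote edges one at a time, splitting the instance whenever it becomes disconnected.
So in this section we assume that no edge is remote.
Then there is a bounded $w$ such that:
\st{thin}{Each face is joined by a curve of width at most $w$ to a terminal, or to a simple closed curve of width at most $w$ that separates two terminals.}

To see this, take an edge $e$ of the face, and let $U$ be the set of faces within distance $h$ of the faces at $e$.
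Suppose that no face in $U$ is incident with a terminal.
As $e$ is not remote, the closure of the union of $U$ separates two terminals $z,z'$.
Fix an undirected $z-z'$ path in $D$.
Then some closed concatenation of local curves, each joining two faces in $U$, crosses this path an odd number of times.
Join these faces to a face at $e$ by shortest curves.
This splits the closed curve into closed curves of width $O(h)$, one of which crosses the path an odd number of times.
It contains a simple closed curve with the same property and of width $O(h)$.
This proves \eqref{thin}, and the curves can be found in polynomial time.

\subsection{A frame}

A {\em frame} is a graph $\Gamma$ drawn on the sphere whose edges are basic arcs and whose vertices include the terminals.
Its faces are called {\em regions}.

\begin{proposition}\label{frame}
One can efficiently find a frame with a bounded number of edges in which each region has at most two boundary components.
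\end{proposition}

\begin{proof}
Start with a tiny arc at each terminal.
Let $R$ be a region with boundary components $\partial_1,\ldots,\partial_q$, where $q\geq3$.
A {\em target} is either some $\partial_a$, or a simple closed curve in $R$ of width at most $w$ that separates two of the $\partial_a$.
Each target partitions $\{\partial_1,\ldots,\partial_q\}$ into two nonempty classes; the target $\partial_a$ splits off $\{\partial_a\}$.

By \eqref{thin}, each point of $R$ in a face of $D$ is joined within $R$ to a target by a curve of width at most $2w$.
The targets $\partial_1$ and $\partial_2$ give different partitions.
So, walking in $R$ from $\partial_1$ to $\partial_2$, we find two targets $\gamma,\gamma'$ with different partitions that are joined in $R$ by a curve of width $O(w)$.

If $\gamma$ and $\gamma'$ are disjoint, add them to the frame, together with a connecting arc of width $O(w)$.
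Otherwise both are closed curves in $R$, and $\gamma'$ separates two of the $\partial_a$ that lie on the same side of $\gamma$.
Then add $\gamma$ and a component of $\gamma'\setminus\gamma$ that separates these two.

In either case $R$ is replaced by at most three regions.
Since the two partitions are different, each of these has fewer than $q$ boundary components.
So the process stops after at most $3^{2k}$ rounds.
\end{proof}

Let $b$ be a bounded number, to be chosen below.
In each annular region, choose an arc $\beta$ of least width joining the two boundary components, and make its ends vertices of the frame.
If $\beta$ has width at most $b$, add it to the frame.
The remaining annular regions are called {\em necks}, and twists in a neck are measured with respect to its $\beta$.
Let $\Gamma$ be the resulting frame.
Unless stated otherwise, cost and spirals refer to $\Gamma$.
The number of edges on the boundary of a neck has a bound that does not depend on $b$.

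\subsection{Twists in necks}

\begin{proposition}\label{neck}
For a suitable bounded $b$, one can efficiently compute a short list of integers with the following property.
If there is a solution, then there is one of minimum cost that traverses each neck a bounded number of times, always with a twist from the list.
\end{proposition}

\begin{proof}
Take a solution of minimum cost, and let $A$ be a neck, with lower boundary $\partial_1$ and upper boundary $\partial_2$.
We shall only change chords of $A$, keeping their ends.
This affects neither the cost nor the other necks.

Apply \eqref{thin} to the points of $\beta$ at distance more than $2w$ from $\Gamma$.
We obtain simple closed curves of width at most $w$ that go around $A$.
Since $\beta$ has least width, we can in this way prescribe the distance of such a curve from $\partial_1$, up to an error $O(w)$, provided that $b$ is large enough.
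Choose such a curve $\gamma_1$ at a bounded distance from $\partial_1$, and at distance more than $4\nu+8$ from $\Gamma$.

\medskip\noindent{\em The number of chords of $A$ meeting $\gamma_1$ is at most a bounded number $m$, independent of $b$.}
Split $\gamma_1$ into basic arcs $\delta$.
A local $\delta$ meets at most $2k$ chords.
Let $\delta$ be one-way.
For each chord meeting $\delta$, follow its path from the last crossing of the chord with $\delta$ to the next crossing with $\delta$.
With at most $k$ exceptions this next crossing exists.
We thus obtain distinct $\delta$-chords, each crossing an edge $\kappa$ on the boundary of $A$.

A local $\kappa$ is crossed at most $2k$ times.
If $\kappa$ is one-way, each of these $\delta$-chords crosses it at most once, by \eqref{turn}.
So at most $\nu$ of them cross it, as otherwise Proposition \ref{band} would give a solution of smaller cost.
This proves the bound.
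In particular, there are at most $m$ traverses.

\medskip
Choose a second such curve $\gamma'_1$ beyond $\gamma_1$, at a bounded distance, more than $4m$, from $\gamma_1$.
Apply Proposition \ref{pocket} to the chords with both ends on $\partial_1$, taking for $X_0$ the faces that meet the zone between $\partial_1$ and $\gamma_1$.
After this, none of these chords meets $\gamma'_1$.
Do the same at $\partial_2$, with a curve $\gamma'_2$.
We choose $b$ so large that all these curves exist and that the two zones bounded by $\gamma'_1$ and $\gamma'_2$ are disjoint.

Let $\beta_i$ be the part of $\beta$ from $\partial_i$ to its first point on $\gamma'_i$.
Then $\Gamma':=\gamma'_1\cup\beta_1\cup\gamma'_2\cup\beta_2$ is a graph with a bounded number of basic arcs as edges.
For each connected word $\pi$ of length at most $m$, use Proposition \ref{mincut} to find a $\pi$-linkage $(L'_j)$ in $A$ of minimum cost with respect to $\Gamma'$, if there is any.
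Our list consists of all integers within a certain bounded distance of the twists of these linkages.

Split the traverses of the solution in $A$ into groups that are connected through dependent colours.
Consider one group, a $\pi$-linkage $(L_j)$, and the linkage $(L'_j)$ computed for $\pi$.

\medskip\noindent{\em Claim.
Let $Q$ be a chord of the solution with both ends on $\partial_1$, whose colour is dependent on a colour in $\pi$.
If a lift of $Q$ meets $L'_j$, then its ends are within a bounded number of sectors from the lower end of $L'_j$.}

\medskip
Let $x$ be a common point, and let $S$ be the part of $L'_j$ between its lower end and $x$, projected to $A$.
Suppose that $S$ contains a spiral with respect to $\Gamma'$, of length $r\geq k+5$, at an edge $B$.
By \eqref{turn}, its annulus $W$ separates $\partial_1$ from $x$ and from $\partial_2$.
So $W$ goes around $A$, and the linkage of the spiral is the restriction of $(L'_j)$ to $W$.

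Moreover, $Q$ contains a traverse of $W$.
It crosses $B$ at most once, since $Q$ has no turn.
It is disjoint from some member of the restriction of $(L_j)$ to $W$.
So this restriction is a $\pi$-linkage of twist $O(k)$, and Proposition \ref{spiral} gives $r=O(k)$.
By \eqref{fewsp}, $S$ therefore crosses $\Gamma'$ a bounded number of times.

The lifts of $\beta_1$ cut the lifted zone between $\partial_1$ and $\gamma'_1$ into parts, which we number like the sectors along $\partial_1$.
Along $S$, this number changes by 1 at each crossing with $\beta_1$.
It changes by at most 1 during each excursion beyond $\gamma'_1$, because $S$ is simple.
The chord $Q$ stays in the zone, and as it has no turn, it crosses $\beta_1$ a bounded number of times.
This proves the claim. The same holds at $\partial_2$.

\medskip
Suppose now that the twist of $(L_j)$ exceeds that of $(L'_j)$ by more than a sufficiently large bounded number.
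By \eqref{close}, we can shift $(L'_j)$ so that Proposition \ref{mix} applies, with the ends of $L'_j$ further from those of $L_j$ and $\tau L_j$ than the bound in the claim allows.
Consider a chord of dependent colour, not in the group, that lies between $L_j$ and $\tau L_j$.
It is not a traverse, and its ends lie between theirs.
By the claim it misses $L'_j$, and hence it misses $L''_j$.

So we can replace $(L_j)$ by $(L''_j)$, which decreases the twist by 1.
Symmetrically, we can increase a twist that is too small.
Repeating this for each group, we bring all twists into the list.
\end{proof}

\subsection{Enumerating routes}

The frame cuts each path into chords of regions.
The {\em type} of such a chord records, for each of its ends, the terminal or the side of the edge of $\Gamma$ on which it lies.
It also records the homotopy class of the chord in its region, where the ends may slide along these sides.
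For a traverse of a neck, this class is given by the twist.
The other chords have only a bounded number of types.
The {\em route} of a path is the sequence of the types of its chords.

Fix a solution $\PP$ as in Proposition \ref{neck}.
The types occurring in it belong to a short list that we know.

Consider two consecutive turns of a spiral.
The strip between them contains no vertex of $\Gamma$, and by \eqref{turn} the edges of $\Gamma$ cut it into rectangles.
So all turns of a spiral have the same route $u$, which we call the {\em period}.
By \eqref{turn}, $u$ has at most $|E(\Gamma)|$ terms.
Conversely, an adjacent turn with route $u$ extends the spiral.

\begin{proposition}\label{length}
For each $u$, one can efficiently compute a short list containing the length of every maximal spiral of $\PP$ with period $u$.
\end{proposition}

\begin{proof}
Let $r$ be the length of such a spiral, at the edge $B$.
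If $u$ contains a traverse of a neck, then $r$ is bounded.
So assume that it does not, and that $r\geq k+5$.

For each term of $u$, take a copy of its region if this is a disk.
If the region is a neck, fix a lift of the side on which the chords of this type start.
Then take a union of consecutive sectors of the universal cover, large enough to contain the lifts of all possible such chords.
The number of crossings of $\beta$ with $D$ limits the number of sectors needed.

Glue these disks cyclically, along the sides at which consecutive chords meet.
This gives an annulus $A_u$ with a directed graph in it, which depends only on $u$ and can be constructed efficiently.
The gluing side corresponding to $B$ is an arc across $A_u$, which we again call $B$.
For each connected word $\pi$ of length $p\leq k$, use Proposition \ref{mincut} to compute the least total number $c(\pi)$ of crossings with $B$ of a $\pi$-linkage in $A_u$.
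It suffices to show that $|r-c(\pi)/p|=O(k)$ if the linkage of the spiral is a $\pi$-linkage.

The annulus $W$ of the spiral is covered by the rectangles between its turns.
So it lifts to an annulus going around $A_u$.
Extend the members of the linkage of the spiral along their paths, in both directions, until they reach the boundary of $A_u$.
Each of them contains a turn, so by \eqref{turn} it becomes a traverse of $A_u$.
They belong to different paths, and those of dependent colours remain disjoint.
So we obtain a $\pi$-linkage in $A_u$.

All turns of the member containing the spiral have route $u$.
As the spiral is maximal, this member crosses $B$ at most $r+1$ times.
Hence $c(\pi)\leq p(r+O(k))$.

Conversely, each member of an optimal $\pi$-linkage in $A_u$ crosses $B$ at most $c(\pi)/p+O(k)$ times.
The same then holds for its restriction to $W$.
Since $\PP$ has minimum cost, Proposition \ref{spiral} gives $r\leq c(\pi)/p+O(k)$.
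\end{proof}

\begin{proposition}\label{routes}
One can efficiently compute a short list containing the $k$-tuple of routes of $\PP$.
\end{proposition}

\begin{proof}
On $P_i$, mark the ends of all maximal spirals and all crossings with local edges.
By \eqref{fewsp}, the number of marks is bounded.
A subpath with more than $|E(\Gamma)|+1$ chords and no mark in its interior crosses some one-way edge twice.
So it contains a turn, and it lies in the maximal spiral of that turn.
Hence $P_i$ is covered by a bounded number of maximal spirals and a bounded number of further chords.

Suppose that two maximal spirals share more than $2|E(\Gamma)|+2$ chords.
Then their common part contains a turn of each.
As a period crosses each edge at most once, the two periods agree up to a cyclic shift.
By maximality, the two spirals then differ by less than a period at either end, and we discard one of them.
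The spirals that remain overlap in a bounded number of chords.

So the route of $P_i$ is a concatenation of a bounded number of single types and powers $u^r$.
Here $r$ differs by a bounded amount from the length of a maximal spiral with period $u$.
There is a short list for each type and each $u$, and by Proposition \ref{length} also for each $r$.
\end{proof}

\subsection{From routes to solutions}

The next proof uses the reconstruction of a word from pairs of colours given in \cite[Section 4.2]{S15}.

\begin{proposition}\label{tohom}
Given the routes of a solution, one can efficiently compute a function $\varphi:E\to G$ homologous to its $\chi$.
\end{proposition}

\begin{proof}
Adding the arcs $\beta$ of the necks makes $\Gamma$ connected.
Let $T$ be a spanning tree of this graph.
Cutting along $T$ gives a disk.

Suppose that some chord of this disk has both ends on the same side of an edge of $T$.
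Choose one that cuts off a minimal disk, and push it across that edge, as a curve.
Paths of dependent colours stay disjoint and each path stays simple.
The word read along the edge loses two inverse symbols with only independent symbols between them, so its value in $G$ is unchanged.
Repeat this as long as possible.
The sequence of crossings of each path with the edges of $T$ is now freely reduced, and so it can be computed from the route.

Let $i$ and $j$ be dependent colours.
The chords of $P_i\cup P_j$ do not cross, and none returns to the side on which it starts.
We know the number of chords between any two sides, and where the chords at the terminals end.
This determines the arrangement of the chords.
Following the paths from their terminals, we find the subword in the colours $i,j$ along each edge $B$ of $T$.
These subwords, over all dependent $i,j$, determine the word along $B$ as a trace.
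Indeed, we can repeatedly split off a symbol that comes first in all subwords involving its colour.
So we know $\chi(B)$.

Fix a rooted spanning tree of the dual graph of $D$.
For an edge $e$, let $C_e$ be the closed curve that goes from the root along this tree to the face to the left of $e$, crosses $e$, and returns along the tree.
Then $\varphi(e):=\chi(C_e)$ is homologous to $\chi$.
Since the complement of $T$ is a disk, we can efficiently deform $C_e$ into a concatenation of edges of $T$ and small arcs around terminals.
The values of $\chi$ on these are known.
Moving the base point to $T$ only conjugates all values by one element.
\end{proof}

\begin{theorem}\label{main}
For directed planar graphs, the partially disjoint paths problem can be solved in time $f(k)n^{O(1)}$, where $f(k)=2^{2^{2^{2^{O(k)}}}}$.
\end{theorem}

\begin{proof}
Delete remote edges and construct the frame.
For each tuple in the list of Proposition \ref{routes}, compute $\varphi$ by Proposition \ref{tohom} and run the algorithm of \eqref{hom}.
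Discard the tuple if one of these computations fails, exceeds its time bound, or does not return a solution.
If a solution exists, then the routes of some solution are in the list, and so we find one.
\end{proof}

\section{Lists on the edges}

Now let each edge $e$ have a list $K_e\subseteq[k]$, and require that $i\in K_e$ for each edge $e$ of $P_i$.
For planar $D$, this problem is still solvable in time $n^{O(k^2)}$ \cite{S15}.

\begin{theorem}\label{hard}
For directed planar graphs with lists, the partially disjoint paths problem is {\rm W[1]}-hard with parameter $k$, even if $|K_e|=1$ for each $e$.
It has no algorithm with running time $f(k)n^{o(k/\log k)}$, for any computable $f$, unless the Exponential Time Hypothesis fails.
\end{theorem}

\begin{proof}
We reduce from the following problem.
Given are variables with values in $[d]$, and $q$ constraints, each listing the allowed pairs of values of two variables; all constraints are to be satisfied.
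This contains the clique problem, so it is W[1]-hard with parameter $q$ \cite{DF}.
By Marx \cite{Ma}, it has no algorithm with running time $f(q)d^{o(q/\log q)}$ unless the Exponential Time Hypothesis fails.
So it suffices to give a polynomial reduction with $k=O(q)$.

We draw a directed plane graph $D_i$ for each colour $i$, and superimpose these drawings in general position.
Each crossing becomes a vertex, and the edges coming from $D_i$ get list $\{i\}$.
So the task is to choose a path in each $D_i$ such that paths in conflict do not intersect in the plane.

\medskip\noindent{\em Sliders.}
A {\em slider} with values $1,\ldots,N$ is a graph $D_i$ consisting of $N$ internally disjoint $r_i-s_i$ paths.
They run side by side along a short segment, the {\em base}, in order from left to right.
An {\em increasing arm} is an arc that leaves the base on the right, with points $a_1,\ldots,a_N$ on it in this order.
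Path $v$ makes a thin detour along the arm to $a_v$ and back, and these detours are nested.
We say that the value $v$ {\em covers} the arm up to $a_v$.
A {\em decreasing arm} leaves the base on the left and has the points in the reverse order.
A slider may have any number of disjoint arms.
It occupies a thin neighbourhood of a tree.

Let sliders $u$ and $v$ have arms running from opposite ends along one segment $[0,N+1]$, where $v$ covers $[0,v]$ and $u$ covers $[u+\frac12,N+1]$.
Then a conflict between $u$ and $v$ expresses $v\leq u$.

We can impose $v\leq u$ on any two sliders with disjoint trees.
Give each a short new arm, and add a slider $v'$ with two arms that express $v\leq v'$ and $v'\leq u$.
The slider $v'$ is in conflict with $u$ and $v$ only.
It can be drawn because the complement of two disjoint trees is connected, and it may cross everything else.
By using the other kind of arm on $u$ or $v$, we can also replace its value by the reverse value in this inequality.

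\medskip\noindent{\em Functions.}
Let $l$ and $z$ be sliders with values in $[N]$ and $[d]$, and let $a:[N]\to[d]$ be any function.
We impose $z\leq a(l)$, using a bounded number of new colours that is independent of the input.

Away from all other bases, take an annulus with coordinates in $(\mathbb R/\mathbb Z)\times\mathbb R$, called angle and height.
Put $\varepsilon:=1/(d+1)$.
The graph $D_0$ of a new colour consists of:
\begin{itemize}
\item the {\em helix} $(t,t)$, for $1+\varepsilon\leq t\leq N+d\varepsilon$;
\item for each $j\in[d]$, a vertical {\em track} at angle $j\varepsilon$, from height 0 to height $N+j\varepsilon$;
\item straight edges from a source at $(\frac12,-1)$ to the lower ends of the tracks.
\end{itemize}
Everything is directed upward, and the sink is the upper end of the helix.
Let $J(t):=(t,t-\frac12)$; this curve is disjoint from the helix.

We add three sliders, each in conflict with colour 0.
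The sliders $x$ and $z'$ have their bases below $D_0$ near angle 0, and $y$ has its base above $D_0$.
\begin{itemize}
\item The slider $x$, with values in $[N]$, has an increasing arm along angle 0, covered up to height $x+\frac14$.
\item The slider $z'$, with values in $[d]$, has an increasing arm at height $\frac14$, whose covered part crosses precisely the tracks $j<z'$.
\item The slider $y$, with values in $[N]$, has a decreasing arm that descends along angle 0 to $J(N+1)$ and then follows $J$ downward. The value $y$ covers it down to $t=y+(a(y)+\frac12)\varepsilon$.
\end{itemize}
Finally we impose $x\geq l$, $y\leq l$, and $z'\geq z$.

If $z\leq a(l)$, take $x=y=l$ and $z'=z$.
Let $P_0$ follow track $z$ to height $l+z\varepsilon$, and then follow the helix.
It crosses $J$ only at parameters $t\leq l+z\varepsilon$, and it passes angle 0 only at heights at least $l+1$.
So it avoids the three sliders.

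Conversely, consider any feasible choice.
The path $P_0$ starts on a track $j\geq z$.
It must meet the closed curve formed by $J([l,l+1])$ and the vertical segment at angle 0 between its ends, as this curve separates the source from the sink.
Since $x\geq l$, the path cannot pass angle 0 at any height up to $l$.
So its angle does not decrease before it meets the closed curve, and it meets this curve on a track $j'\geq j$, in the point $J(l+j'\varepsilon)$.
Since $y\leq l$, this point is covered if $j'>a(l)$.
Hence $z\leq j'\leq a(l)$.

\medskip\noindent{\em The reduction.}
Take a slider for each variable that occurs in a constraint.
For a constraint on $z_1,z_2$ with allowed pairs $(a_1(l),a_2(l))$, $l\in[N]$, take a slider $l$.
For $i=1,2$, impose $z_i\leq a_i(l)$ and $d+1-z_i\leq d+1-a_i(l)$.
Then the paths exist if and only if all constraints can be satisfied.
The drawing has polynomial size, and $k=O(q)$.
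\end{proof}

\section{Open questions}

The function $f$ in Theorem \ref{main} is large.
Three of its four exponentials come from Proposition \ref{quad}; all other bounded numbers are polynomial in $\nu$ and $2^k$.
We do not know whether the double exponential bound of \cite{CMPP} can be attained for every $F$.

The $n^{O(k^2)}$ algorithm of \cite{S15} extends to any fixed compact surface, while Theorem \ref{main} is proved for the plane only.
The obstacle is \eqref{turn}.
On the torus a turn need not separate, and a route need not consist of few periodic blocks.

Finally, the proof of Theorem \ref{hard} depends on paths being allowed to cross.
It leaves open whether lists make the problem W[1]-hard when $F$ is complete.
That case is the planar disjoint annotated paths problem, which Pilipczuk, Stamoulis, and W\l odarczyk \cite{PSW} use in their algorithm for disjoint shortest paths.

\end{document}
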